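\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Self-adjointness of shell interactions: a short proof]{A short proof of self-adjointness for Dirac shell interactions on non-smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benhellal, Pankrashkin and Zreik on the self-adjointness of planar Dirac operators with $\delta$-interactions on Lipschitz curves, $C^1$ curves and curvilinear polygons. All cases follow from one inequality between the coupling constants and the essential norm of the Kerzman--Stein operator. This norm is estimated by a Fourier transform when the edges are straight, and the Schwarz lemma carries the estimate over to curved edges.
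\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Boundary integral methods for Dirac operators with shell interactions were developed in \cite{AMV}. In the plane, smooth curves were treated in \cite{BHOP}, Lorentz scalar interactions on curves with corners in \cite{PV}, and Lipschitz curves in \cite{BHSS}. Benhellal, Pankrashkin and Zreik \cite{BPZ} then found explicit conditions for self-adjointness in terms of the coupling constants and the corner angles. The purpose of this note is to prove their theorem by a shorter route.

We first describe the operator. For $m\in\rr$ put
\begin{gather*}
D:=-i(\sigma_1\partial_1+\sigma_2\partial_2)+m\sigma_3,\\
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{gather*}
Let $\Omega_+\subset\rr^2$ be a non-empty bounded open set whose boundary $\Sigma$ is Lipschitz (not necessarily connected). Let $\nu$ be its outer unit normal and $\Omega_-:=\rr^2\setminus\overline{\Omega_+}$. The expression $D$ is always applied in $\Omega_+$ and $\Omega_-$ separately. We work in the Hilbert space
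\[
\cH:=\big\{f\in H^{\frac12}(\rr^2\setminus\Sigma,\cc^2):\ Df\in L^2(\rr^2\setminus\Sigma,\cc^2)\big\}
\]
with its graph norm. Its elements have traces $f_\pm\in L^2(\Sigma,\cc^2)$ from $\Omega_\pm$. For $\eps,\mu\in\rr$ we set
\[
\Gamma f:=(\eps I+\mu\sigma_3)\,\frac{f_++f_-}{2}+i(\nu_1\sigma_1+\nu_2\sigma_2)(f_+-f_-)
\]
and realize $D+(\eps I+\mu\sigma_3)\delta_\Sigma$ in $L^2(\rr^2,\cc^2)$ as the operator
\[
B:\ f\mapsto Df,\qquad \dom B:=\{f\in\cH:\ \Gamma f=0\}.
\]

We call $\Sigma$ a curvilinear polygon if it consists of finitely many $C^1$ arcs meeting at interior angles $\theta_j\in(0,2\pi)$. In that case let $\omega:=\min_j\min\{\theta_j,2\pi-\theta_j\}$, with $\omega:=\pi$ for a $C^1$ curve, and
\[
\kappa(\omega):=\sup_{\xi\ge0}\frac{\sinh\big((\pi-\omega)\xi\big)}{\cosh(\pi\xi)},\qquad
M(\omega):=\frac{\big(\sqrt{1+\kappa(\omega)^2}+\kappa(\omega)\big)^2}{4}.
\]
The following is the main result of \cite{BPZ}, in the corrected form of that paper, where $M(\omega)$ is denoted by $m(\omega)$.

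\begin{theorem}\label{main}
Let $d:=\eps^2-\mu^2$. Each of the following assumptions implies that $B$ is self-adjoint:
\begin{itemize}
\item[(A)] $\Sigma$ is Lipschitz and $d\le0$;
\item[(B)] $\Sigma$ is of class $C^1$ and $d\ne4$;
\item[(C)] $\Sigma$ is a curvilinear polygon and $d\notin\big[1/M(\omega),\,16M(\omega)\big]$.
\end{itemize}
The condition on $d$ in \textup{(C)} holds, in particular, if
\begin{itemize}
\item[(i)] $d\notin\big(\frac{4}{3+2\sqrt2},\,4(3+2\sqrt2)\big)$, or
\item[(ii)] $d\notin[2,8]$ and all $\theta_j$ lie in $[\frac\pi2,\frac{3\pi}2]$.
\end{itemize}
\end{theorem}

The proof in \cite{BPZ} uses layer potentials with Bessel kernels, two resolvent constructions (for $d=0$ and $d\ne0$), and a separate spectral computation for each case. Its geometric input consists of two theorems on the Kerzman--Stein operator $Q$ of $\Sigma$, defined in \eqref{defQ} below. These are Lanzani's theorem \cite{Lan} that $Q$ is compact for $C^1$ curves, and the theorem of Bolt and Raich \cite{BR} on its essential spectrum for curvilinear polygons. The second rests on the first and on kernel estimates comparing curved corners with straight ones.

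We use neither of these theorems and no result of \cite{BPZ}. Our proof has two steps.
\begin{itemize}
\item For any Lipschitz $\Sigma$, the operator $B$ is self-adjoint if $(1-\frac d4)^2>d\,\|Q\|_\ess^2$, where $\|\cdot\|_\ess$ is the distance to the compact operators (Theorem~\ref{criterion}). The only integral kernel involved is Cauchy's.
\item For a $C^1$ curve or a curvilinear polygon, $\|Q\|_\ess\le\kappa(\omega)$ (Theorem~\ref{curved}). We replace $\Sigma$ by an inscribed polygon, on which $Q$ is explicit. A smooth arc becomes a chain of nearly flat corners, so arcs and corners are handled by the same computation.
\end{itemize}

\begin{remark}
Several ingredients are borrowed. The ansatz ``$H^1$ function plus layer potential'' and the reduction to a Fredholm property come from \cite{AMV}; see also \cite{Ben,BHSS}. The Schur complement in Lemma~\ref{reduction} and the relation between $Q^2$ and $S^*S$ behind \eqref{square} appear in \cite[Section~5]{BPZ}. The localization at corners and the wedge computation in Lemma~\ref{polygon} follow \cite{Bolt,BR}. Analytic dependence of the Cauchy integral on the curve, used in Lemma~\ref{continuity}, is an idea of Calder\'on, Coifman and Meyer \cite{Cal,CM}, and perturbations of the curve also occur in \cite{Lan,BR}. Our contribution is the simplification obtained from the single criterion and the use of inscribed polygons.
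\end{remark}

\section{Preparations}

The term $m\sigma_3$ is bounded and symmetric and does not affect $\dom B$, so we assume $m=0$. Let $A$ be the self-adjoint operator given by $D$ on $H^1(\rr^2,\cc^2)$. We identify $\rr^2$ with $\cc$ and orient $\Sigma$ by the unit tangent $\tau:=i(\nu_1+i\nu_2)$. Then
\begin{equation}\label{complex}
D=-2i\begin{pmatrix}0&\partial\\ \bar\partial&0\end{pmatrix},\qquad
i(\nu_1\sigma_1+\nu_2\sigma_2)=\begin{pmatrix}0&-\bar\tau\\ \tau&0\end{pmatrix}.
\end{equation}
For $g\in L^2(\Sigma)$ consider the complex line integrals
\begin{align*}
Fg(x)&:=\frac1{2\pi i}\int_\Sigma\frac{g(y)}{y-x}\dd y,&& x\in\cc\setminus\Sigma,\\
Sg(x)&:=\frac1{\pi i}\,\pv\int_\Sigma\frac{g(y)}{y-x}\dd y,&& x\in\Sigma.
\end{align*}

We rely on three standard facts, valid for every Lipschitz $\Sigma$. The first is part of the definition of $B$.
\begin{itemize}
\item[(F1)] The traces $\cH\ni f\mapsto f_\pm\in L^2(\Sigma,\cc^2)$ are bounded and extend the usual traces of $H^1$ functions, and $B$ is symmetric \cite[Section~4]{BHSS}.
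\item[(F2)] On a Lipschitz graph, the Cauchy integrals truncated to $|y-x|>t$ are bounded in $L^2$ by a constant depending only on the Lipschitz constant, and they converge strongly as $t\to0$ \cite{CMM}. In particular, $S$ is bounded in $L^2(\Sigma)$.
\item[(F3)] For $\chi\in C_c^\infty(\rr^2)$ the map $g\mapsto\chi Fg$ is bounded from $L^2(\Sigma)$ to $H^{\frac12}(\rr^2\setminus\Sigma)$. This combines the $L^2$ bound for the non-tangential maximal function of $Fg$, which follows from \cite{CMM}, with the fact that this maximal function controls the $H^{\frac12}$ norm of a harmonic function in a bounded Lipschitz domain \cite[Section~5]{JK}.
\end{itemize}

With respect to the arclength $\mathrm ds$, the operators $S$ and $S^*$ have the kernels $\tau(y)/\big(\pi i(y-x)\big)$ and $\overline{\tau(x)}/\big(\pi i(\bar y-\bar x)\big)$. Hence
\begin{equation}\label{adjoint}
\overline{S(\overline{\tau q})}=-\tau S^*q,\qquad q\in L^2(\Sigma),
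\end{equation}
and the self-adjoint Kerzman--Stein operator and its kernel are
\begin{equation}\label{defQ}
Q:=\frac{S-S^*}{2i},\qquad
Q(x,y)=\frac1{2\pi}\bigg(\frac{\overline{\tau(x)}}{\bar y-\bar x}-\frac{\tau(y)}{y-x}\bigg).
\end{equation}
For another oriented curve $P$ we write $S_P$ and $Q_P$.

Fix $\chi\in C_c^\infty(\rr^2)$ equal to $1$ near $\Sigma$, and put
\[
E(p,q):=\chi\cdot\Big(Fp,\ \overline{F(\overline{\tau q})}\Big),\qquad p,q\in L^2(\Sigma).
\]

\begin{lemma}\label{basic}
One has $S^2=I$. The map $E:L^2(\Sigma,\cc^2)\to\cH$ is bounded, and $f=E(p,q)$ satisfies
\begin{equation}\label{jump}
f_+-f_-=(p,\ \tau q),\qquad f_++f_-=(Sp,\ -\tau S^*q).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{complex}, $D$ annihilates pairs whose first entry is holomorphic and whose second entry is antiholomorphic. So in $DE(p,q)$ the derivatives fall only on $\chi$, and $E$ is bounded by (F3).

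Rational functions $g$ with poles off $\Sigma$ are dense in $L^2(\Sigma)$ by the Hartogs--Rosenthal theorem. Write such a function as $g_1+g_2$, where $g_1$ has no poles in $\Omega_+$, while $g_2$ has no poles in $\Omega_-$ and vanishes at infinity. Cauchy's formula gives $Fg=g_1$ in $\Omega_+$ and $Fg=-g_2$ in $\Omega_-$, and its principal value version gives $Sg=g_1-g_2$. Thus $S^2g=g$ and $(Fg)_\pm=\frac12(Sg\pm g)$. Both identities extend to all $g\in L^2(\Sigma)$ by continuity, and \eqref{jump} follows from \eqref{adjoint}.
\end{proof}

\section{Case of Lipschitz curves}

Throughout this section $\lambda:=d/4$.

\begin{lemma}\label{reduction}
If $I-\lambda S^*S$ is Fredholm, then $B$ is self-adjoint.
\end{lemma}

\begin{proof}
Put $a:=\frac{\eps+\mu}2$ and $b:=\frac{\eps-\mu}2$, so that $ab=\lambda$. By \eqref{complex} and \eqref{jump},
\[
\Gamma E(p,q)=\big(aSp-q,\ \tau(p-bS^*q)\big).
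\]
Up to a unitary factor, $\Gamma E$ is therefore the operator
\[
\begin{pmatrix}I&-bS^*\\-aS&I\end{pmatrix}
=\begin{pmatrix}I&-bS^*\\0&I\end{pmatrix}
\begin{pmatrix}I-\lambda S^*S&0\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\-aS&I\end{pmatrix}.
\]
The outer factors are invertible, and the middle one is self-adjoint and Fredholm. Hence $\Gamma E$ is Fredholm of index zero.

Let $z=\pm i$ and $E_z:=E-(A-z)^{-1}(D-z)E$. Then $E_z$ maps into $\cH$, and $(D-z)E_z=0$ in $\Omega_\pm$. The difference $E-E_z$ is bounded into $H^1(\rr^2,\cc^2)$, on which $\Gamma$ is compact by the compactness of the trace into $L^2(\Sigma)$. So $\Gamma E_z$ is also Fredholm of index zero.

If $\Gamma E_z(p,q)=0$, then $E_z(p,q)\in\ker(B-z)=\{0\}$, because $B$ is symmetric. The jump of this function across $\Sigma$ is $(p,\tau q)$, so $p=q=0$. Thus $\Gamma E_z$ is injective, and hence bijective.

Given $v\in L^2(\rr^2,\cc^2)$, put $w:=(A-z)^{-1}v$ and $f:=w-E_z(\Gamma E_z)^{-1}\Gamma w$. Then $f\in\cH$, $\Gamma f=0$ and $(D-z)f=v$. So both operators $B\pm i$ are surjective.
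\end{proof}

\begin{theorem}\label{criterion}
The operator $B$ is self-adjoint whenever
\begin{equation}\label{condition}
\Big(1-\frac d4\Big)^2>d\,\|Q\|_\ess^2 .
\end{equation}
In particular, it is self-adjoint in case \textup{(A)} of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
Since $S^2=(S^*)^2=I$, we have $S^*S+SS^*=2I+4Q^2$. Consequently,
\begin{equation}\label{square}
I-\lambda S^*S=(S-\lambda S^*)S,\qquad (S-\lambda S^*)^2=(1-\lambda)^2I-d\,Q^2.
\end{equation}
By \eqref{condition}, the last operator has strictly positive essential spectrum, so it is Fredholm. An operator whose square is Fredholm is itself Fredholm, and $S$ is invertible. Hence $I-\lambda S^*S$ is Fredholm and Lemma~\ref{reduction} applies. For $d\le0$ the inequality \eqref{condition} always holds.
\end{proof}

\section{Case of straight edges}

For $\alpha\in[-\pi,\pi]$ put
\[
k(\alpha):=\sup_{\xi\in\rr}\frac{|\sinh(\alpha\xi)|}{\cosh(\pi\xi)},
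\qquad\text{so that }\kappa(\omega)=k(\pi-\omega).
\]
The function $k$ is a supremum of even convex functions of $\alpha$, with $k(0)=0$ and $k\le1$. It is therefore continuous on $(-\pi,\pi)$ and non-decreasing in $|\alpha|$, and $k(\alpha)\le|\alpha|/\pi$.

\begin{lemma}\label{polygon}
Let $P$ be a finite disjoint union of oriented simple closed polygons whose tangent turns by the angles $\alpha_j\in(-\pi,\pi)$ at the vertices. Then $\|Q_P\|_\ess\le\max_jk(\alpha_j)$.
\end{lemma}

\begin{proof}
The kernel \eqref{defQ} vanishes if $x$ and $y$ lie on the same edge. Let $V_j\subset P$ consist of the two segments of length $\ell$ adjacent to the $j$th vertex, with $\ell$ so small that the $V_j$ are disjoint. Outside $\bigcup_jV_j\times V_j$, points on different edges stay a positive distance apart, so the kernel is bounded there. Up to a Hilbert--Schmidt operator, $Q_P$ is thus the orthogonal sum of its compressions to the spaces $L^2(V_j)$.

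With respect to the two segments, such a compression has the form $\big(\begin{smallmatrix}0&K\\K^*&0\end{smallmatrix}\big)$. It remains to show that $\|K\|\le k(\alpha)$ for $\alpha:=\alpha_j$. After a rigid motion, the incoming segment is $x=-r$ with $\tau=1$, and the outgoing one is $y=se^{i\alpha}$ with $\tau=e^{i\alpha}$, where $0<r,s<\ell$. Then
\[
K(r,s)=\frac1{2\pi}\Big(\frac1{r+se^{-i\alpha}}-\frac{e^{i\alpha}}{r+se^{i\alpha}}\Big).
\]
The unitary substitution $g\mapsto e^{u/2}g(e^u)$ turns $K$ into the operator in $L^2(-\infty,\log\ell)$ with the kernel $e^{(u+v)/2}K(e^u,e^v)=G(u-v)$, where
\[
G(u)=\frac{e^{i\alpha/2}}{4\pi}\Big(\sech\frac{u+i\alpha}2-\sech\frac{u-i\alpha}2\Big).
\]
The Fourier transform of $\sech\frac u2$ is $2\pi\sech(\pi\xi)$. Shifting the line of integration by $\pm i\alpha$, which crosses no pole as $|\alpha|<\pi$, we obtain
\[
\int_\rr e^{-i\xi u}G(u)\dd u=-e^{i\alpha/2}\,\frac{\sinh(\alpha\xi)}{\cosh(\pi\xi)}.
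\]
So convolution with $G$ has norm $k(\alpha)$ in $L^2(\rr)$, and its compression $K$ has norm at most $k(\alpha)$.
\end{proof}

\section{Case of curvilinear polygons}

Consider maps $\psi:\Sigma\to\cc$ for which $\delta:=\Lip(\psi-\id)\le\frac12$, where $\Lip$ is the Lipschitz constant for the Euclidean distance. Such a map is bi-Lipschitz, and we orient $\psi(\Sigma)$ by it. Its derivative with respect to arclength satisfies $|\psi'-\tau|\le\delta$ a.e. The map
\[
U_\psi:\ L^2\big(\psi(\Sigma)\big)\to L^2(\Sigma),\qquad U_\psi g:=|\psi'|^{\frac12}\,g\circ\psi,
\]
is unitary.

\begin{lemma}\label{continuity}
One has $\|U_\psi S_{\psi(\Sigma)}U_\psi^{-1}-S\|\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
We first bound $S_{\psi(\Sigma)}$ uniformly. Cover $\Sigma$ by finitely many open arcs $J$ that are Lipschitz graphs. This means that, for some $c\in(0,1]$ and some unimodular numbers $e_J$,
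\[
\big|\re\big(e_J(y-x)\big)\big|\ge c\,|y-x|,\qquad x,y\in J.
\]
If $\delta\le\delta_0:=c/2$, the same inequality holds on $\psi(J)$ with $c/3$ in place of $c$. So the arcs $\psi(J)$ are Lipschitz graphs with a common constant. Split $\Sigma$, independently of $\psi$, into finitely many pieces so small that any two of them lie in a common $J$ or are a positive distance apart. Using (F2) for pairs of the first kind and the boundedness of the kernel for the others, we see that $\|S_{\psi(\Sigma)}\|$ is bounded uniformly for $\delta\le\delta_0$.

A change of variables gives
\begin{gather*}
U_\psi S_{\psi(\Sigma)}U_\psi^{-1}=|\psi'|^{\frac12}\,T_\psi\,\psi'|\psi'|^{-\frac12},\\
T_\psi g(x):=\frac1{\pi i}\lim_{t\to0}\int_{|\psi(y)-\psi(x)|>t}\frac{g(y)\dd s(y)}{\psi(y)-\psi(x)}.
\end{gather*}
Hence there is a constant $C$ with $\|T_\psi\|\le C$ for all $\delta\le\delta_0$. Since $\psi'\to\tau$ in $L^\infty$ and $S=T_{\id}\,\tau$, it suffices to prove that $T_\psi\to T_{\id}$ in norm.

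For Lipschitz functions $g,h$ on $\Sigma$, the antisymmetry of the kernel yields
\[
\int_\Sigma h\,T_\psi g\dd s=\frac1{2\pi i}\int_\Sigma\int_\Sigma\frac{g(y)h(x)-g(x)h(y)}{\psi(y)-\psi(x)}\dd s(y)\dd s(x),
\]
and the integrand on the right is bounded. Let $0<\delta<\delta_0$, and replace $\psi$ in this formula by $\id+\zeta(\psi-\id)$ with complex $|\zeta|<\delta_0/\delta$. The resulting function $\varphi(\zeta)$ is holomorphic, as the right-hand side shows, and is bounded by $C\|g\|\|h\|$, as the left-hand side shows. By the Schwarz lemma,
\[
|\varphi(1)-\varphi(0)|\le 2C\,\frac{\delta}{\delta_0}\,\|g\|\|h\|.
\]
Lipschitz functions are dense in $L^2(\Sigma)$, so $\|T_\psi-T_{\id}\|\le2C\delta/\delta_0$.
\end{proof}

\begin{theorem}\label{curved}
If $\Sigma$ is a $C^1$ curve or a curvilinear polygon, then $\|Q\|_\ess\le\kappa(\omega)$.
\end{theorem}

\begin{proof}
Given a small $\eta>0$, cut $\Sigma$ at finitely many points, including all corners, into open arcs of length at most $\eta$ on each of which $\tau$ oscillates by at most $\eta$. Let $\psi$ fix these points and be affine in the arclength on each arc. On each arc $\psi'$ is the mean value of $\tau$, so
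\[
|\psi'-\tau|\le\eta,\qquad |\psi-\id|\le\eta^2.
\]
On each component of $\Sigma$ the arc distance is comparable to the Euclidean one, and different components are a positive distance apart. Hence $\Lip(\psi-\id)=O(\eta)$.

For small $\eta$ the map $\psi$ is thus injective, and $P:=\psi(\Sigma)$ is a disjoint union of simple closed polygons. At each vertex, the turning angle of $P$ differs by $O(\eta)$ from that of $\Sigma$, which is $0$ or $\pi-\theta_j$. All turning angles of $P$ therefore have modulus at most $\pi-\omega+O(\eta)$. Lemmas~\ref{continuity} and~\ref{polygon} give
\[
\|Q\|_\ess\le\|Q_P\|_\ess+o(1)\le k\big(\pi-\omega+O(\eta)\big)+o(1),
\]
and the claim follows as $\eta\to0$ by the continuity of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Case (A) is contained in Theorem~\ref{criterion}, so let $d>0$. By Theorems~\ref{criterion} and~\ref{curved}, $B$ is self-adjoint if $(1-\frac d4)^2>d\,\kappa(\omega)^2$. Solving this quadratic inequality, we find that it means $d\notin N\big(\kappa(\omega)\big)$, where
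\[
N(t):=\Big[4\big(\sqrt{1+t^2}-t\big)^2,\ 4\big(\sqrt{1+t^2}+t\big)^2\Big].
\]
Since $N\big(\kappa(\omega)\big)=[1/M(\omega),16M(\omega)]$, this proves (C). Since $\kappa(\pi)=0$ and $N(0)=\{4\}$, it also proves (B).

Both endpoints of $N(t)$ move strictly outwards as $t$ grows. As $\kappa(\omega)\le1-\omega/\pi<1$, the interval $N\big(\kappa(\omega)\big)$ lies in the interior of $N(1)$, which is the open interval in (i). In case (ii) we have $\omega\ge\frac\pi2$, and the substitution $y=\sinh\frac{\pi\xi}2$ gives
\[
\kappa(\omega)\le k\Big(\frac\pi2\Big)=\max_{y\ge0}\frac y{1+2y^2}=\frac1{2\sqrt2},
\qquad N\Big(\frac1{2\sqrt2}\Big)=[2,8].\qedhere
\]
\end{proof}

\begin{remark}
Although this was not needed above, the same argument recovers the identity $M(\omega)=\|\frac12S\|_\ess^2$ of \cite[Remark~5.7]{BPZ}. In Lemma~\ref{polygon}, translating test functions towards $u=-\infty$ shows that $\|K\|_\ess=k(\alpha)$. So equality holds in that lemma and, after passing to the limit, in Theorem~\ref{curved}. The mutually inverse positive operators $S^*S$ and $SS^*$ both have essential norm $\rho^2$, where $\rho:=\|S\|_\ess\ge1$, and their sum is $2I+4Q^2$. Hence $\rho^2+\rho^{-2}=2+4\kappa(\omega)^2$, that is, $\rho^2=4M(\omega)$.
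\end{remark}

\end{document}
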